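\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}_R}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bU}{{\bf U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

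\title{A converse of the Kelvin-Noether theorem\\
for the Maxwell-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler-Poincar\'e form of the Maxwell-Vlasov equations comes with a
Kelvin-Noether theorem: the particle evolution map preserves the circulation
of canonical momentum around every loop in phase space. We prove a converse
for the relativistic system in three dimensions. Every map that preserves
these circulations is approximated, with all derivatives, by the particle
evolution map of a smooth self-consistent solution driven by an antenna. The
antenna lies outside the plasma and acts for an arbitrarily short time. The
final electromagnetic field near the plasma may be prescribed as well. No
smallness or symmetry is assumed, only that the undriven initial and target
states stay smooth for one light-crossing time. It follows that every
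continuous conserved quantity depending only on the plasma and the nearby
field is a Casimir. The proof uses two levels of oscillation center averaging
to make the particles heavy and to cancel their Coulomb interaction.
\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{The circulation theorem and its converse.}
Cendra, Holm, Hoyle and Marsden [1998] reduced the action of Low [1958] to
Eulerian variables. They obtained the Maxwell-Vlasov system as
Euler-Poincar\'e equations on the diffeomorphism group of phase space; see
also Squire, Qin, Tang and Chandre [2013]. Their Kelvin-Noether theorem
restricts the motion in this group: the particle evolution map must preserve
the Poincar\'e invariant of every loop. They ended by proposing that the
formulation be applied to the control of a plasma by an external antenna.

The first question in such a program is which maps an antenna can produce. We
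show that the Kelvin-Noether theorem is the only restriction, so that their
necessary condition becomes a characterization. We work with the relativistic
kinetic energy, for which the reduction and the circulation theorem take the
same form, and the proof depends on this choice.

\paragraph{Control of kinetic equations.}
Glass and Han-Kwan [2015] proved controllability results for the two
dimensional relativistic system by means of a source of particles. Such a
source is not subject to the circulation theorem. Weber [2018, 2019] studied
optimal control by external currents, without describing the reachable states.
Ciss\'e and Boutayeb [2026] determined the quadratic responses accessible near
a Gaussian equilibrium in one space dimension, with currents flowing inside
the plasma. Updike, Bohlsen, Qin and Fisch [2025] studied what can be gained
from a plasma if arbitrary symplectic maps are available.

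The closest result is that of Kazandjian, Pozzoli and Sigalotti [2025]. They
approximate every Hamiltonian diffeomorphism by the flow of noninteracting
Newtonian particles in a potential that can be switched at will. Their proof
uses the density theorem of Turaev [2003] and Berger and Turaev [2022], and so
does ours. The present problem has two further difficulties. The particles
interact through their own field, which is not small. Moreover, the field of
an antenna solves the vacuum Maxwell equations in the plasma, so it can
neither be switched at will nor directly cancel a field that has sources
there.

\paragraph{Oscillation centers.}
A rapidly oscillating wave increases the effective mass of a charged particle
(Kibble [1966]; see Similon, Kaufman and Holm [1986] for oscillation center
theory in plasmas). We use this effect twice. Superposed beams produce a mass
that itself oscillates rapidly, with a phase velocity below that of light.
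Averaging again gives a Hamiltonian that can be adjusted freely from point to
point. With it we bring the plasma to rest, cancel its Coulomb field, and let
it move slowly in a potential of our choice. A large Lorentz boost makes the
self-field weak while the plasma is being captured.

Iterated fast oscillations were used to enlarge a set of controls by Agrachev
and Sarychev [2005], and control of the particle map of a fluid was studied by
Glass and Horsin [2010]. Our averaging estimates use tangential derivatives in
the manner of Gu\`es [1993]. Producing an effective medium from high frequency
vacuum waves is also the theme of Huneau and Luk [2018].

\paragraph{Organization of the paper.}
Section \ref{sec-main} states the theorem. Section \ref{sec-avg} proves an
averaging theorem for the self-consistent system, and section \ref{sec-mass}
identifies effective masses that radiation can produce. Section
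\ref{sec-boost} introduces the boosted frame, in which the plasma is captured
in section \ref{sec-capture}. Section \ref{sec-proof} joins a capture to a
reversed capture and completes the proof.

\section{The Maxwell-Vlasov equations and the main theorem}\label{sec-main}

With the charge, the mass and the speed of light equal to one, the equations
are
\begin{equation}\label{mv}
\begin{gathered}
\partial_t f+{\bf v}\cdot\nabla_\bx f+(\bE+{\bf v}\times\bB)\cdot\nabla_\bp f=0,
\qquad {\bf v}=\bp/\sqrt{1+|\bp|^2},\\
\partial_t\bE=\nabla\times\bB-\bj,\quad \partial_t\bB=-\nabla\times\bE,\quad
\nabla\cdot\bE=\rho,\quad\nabla\cdot\bB=0,
\end{gathered}
\end{equation}
where $\rho=\int f\,d\bp$ and $\bj=\int{\bf v}f\,d\bp$. A {\bfi state} is a
smooth triple $(f,\bE,\bB)$ that satisfies the two divergence constraints,
with $f\ge0$ compactly supported. The particle evolution map $\psi_t$ is the
flow of the characteristics, so $f(t)=f_0\circ\psi_t^{-1}$. If
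$\bB=\nabla\times\bA$, the Kelvin-Noether theorem reads
\begin{equation}\label{kelvin}
\frac{d}{dt}\oint_{\psi_t\circ\gamma}(\bp+\bA)\cdot d\bx=0
\end{equation}
for every loop $\gamma$ in $\R^6$. It remains valid when an external current
is added to Maxwell's equations, since the characteristics are still
Hamiltonian in the canonical coordinates $(\bx,\bp+\bA)$.

The setting for the theorem is as follows.
\begin{itemize}
\item $(f_0,\bE_0,\bB_0)$ and $(f_1,\bE_1,\bB_1)$ are states, with vector
potentials $\bA_0$ and $\bA_1$.
\item $\Omega\subset\R^6$ is a compact set, convex in the coordinates
$(\bx,\bp+\bA_0)$, whose nonempty interior contains ${\rm supp}\,f_0$. An
example is $\{|\bx|\le r,\ |\bp+\bA_0|\le r'\}$.
\item $\psi:\Omega\to\R^6$ is a smooth embedding, and $f_1=f_0\circ\psi^{-1}$,
extended by zero.
\item $\Omega$ and $\psi(\Omega)$ lie over the interior of the ball
$\Ball=\{|\bx|\le R\}$.
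\item[(H)] The solution of (\ref{mv}) with data $(f_0,\bE_0,\bB_0)$ is smooth
for $0\le t\le R$, and the one with data $(f_1,\bE_1,\bB_1)$ is smooth for
$-R\le t\le0$.
\end{itemize}

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[{\bf i}] For every loop $\gamma$ in $\Omega$,
\[
\oint_{\psi\circ\gamma}(\bp+\bA_1)\cdot d\bx=\oint_\gamma(\bp+\bA_0)\cdot d\bx .
\]
\item[{\bf ii}] For every $\ell\ge1$ and $\delta>0$ there are $T>0$ and a
smooth solution of (\ref{mv}) on $[0,T]$, with $f(0)=f_0$ and with
$(\bE,\bB)(0)=(\bE_0,\bB_0)$ on $\Ball$, such that
\begin{equation}\label{goal}
\|\psi_T-\psi\|_{C^\ell(\Omega)}
+\|(\bE,\bB)(T)-(\bE_1,\bB_1)\|_{C^\ell(\Ball)}<\delta .
\end{equation}
\item[{\bf iii}] For every $\ell\ge1$, $\delta>0$ and $\tau>0$ there is a
smooth conserved external four-current, compactly supported in
$(0,\tau)\times(\R^3\setminus\Ball)$ and away from the plasma, such that the
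driven solution with data $(f_0,\bE_0,\bB_0)$ is smooth up to some time $T$
and satisfies (\ref{goal}).
\end{enumerate}
\end{thm}

\paragraph{Comments on the hypothesis.}
Some assumption like (H) is needed in the cone $|\bx|<R-t$, which the antenna
cannot influence. It holds for small data by Glassey and Strauss [1987]. A
recent preprint (OpenAI [2026]) proves that (\ref{mv}) has a global smooth
solution for every state whose fields are square integrable with all
derivatives bounded. Given that result, (H) holds for all states, by finite
propagation speed and time reversal, and Theorem \ref{main} is unconditional.
Our proof does not use it.

\begin{cor}\label{casimir}
Let $I$ be a function of $f$ and of the restriction of $(\bE,\bB)$ to $\Ball$,
defined when the plasma lies inside $\Ball$ and continuous under $C^\infty$
convergence. Suppose that $I$ takes equal values at any two times of a smooth
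solution of (\ref{mv}) at which it is defined. Then $I$ takes equal values at
any two states as above that satisfy {\bf i}.
\end{cor}

This follows from {\bf ii}, since (\ref{goal}) makes $f(T)$ close to $f_1$.
Such an $I$ is thus unchanged by symplectic rearrangements of $f$ in canonical
coordinates and by changes of the transverse fields. In this sense it is a
Casimir of the bracket of Morrison [1980] and Marsden and Weinstein [1982].

\section{Oscillation centers}\label{sec-avg}

\paragraph{Prescribed mass shells.}
Write $X=(t,\bx)$, and let $F$ be the field two-form. For a smooth function
$H(X,\bp)$ with $|\nabla_\bp H|<1$, we consider Maxwell's equations coupled to
\begin{equation}\label{mvh}
\dot\bx=\nabla_\bp H,\quad \dot\bp=-\nabla_\bx H+\bE+\dot\bx\times\bB,\quad
\rho=\int f\,d\bp,\quad \bj=\int f\,\nabla_\bp H\,d\bp ,
\end{equation}
with $f$ constant on orbits. This system depends only on the {\bfi shell}
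swept out by the covector $\fp=\bp\cdot d\bx-H\,dt$, so it may be written in
any Lorentz frame. The shell need only be defined near the orbits issuing from
$\Omega$. The main example, in signature $(-+++)$, is
\begin{equation}\label{shell}
\langle\fp-\sa,\fp-\sa\rangle=-\mu(X),
\end{equation}
where $\mu$ is the squared mass and $\sa$ is a vacuum four-potential. When
$\mu=1$, the momentum $\fp-\sa$ and the field $F+d\sa$ solve (\ref{mv}).

The usual $H^s$ energy method (see Wollman [1984]) applies to (\ref{mvh}). It
gives local existence, continuation while a high Sobolev norm stays bounded,
and continuous dependence in $C^\infty$ on $H$ and the data over compact time
intervals. We use these facts freely.

\paragraph{A phase as time.}
Let $\varphi=t-\bk\cdot\bx$ with $|\bk|\ge1$. Put $\xi=\bp-H\bk$, so that
$\fp=\xi\cdot d\bx-H\,d\varphi$. Where $\varphi$ increases along orbits, $H$
is a function $K(X,\xi)$. Set $g(X,\xi)=f$, $\bU=\nabla_\xi K$,
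$D=\nabla_\bx+\bk\partial_t$ and $\cB=\bB-\bk\times\bE$. In the coordinates
$(\varphi,\bx)$ the partial derivatives are $\partial_t$ and $D$. With
$\nabla=(D,\nabla_\xi)$, the system becomes
\begin{gather}
\partial_tg+\bb\cdot\nabla g=0,\qquad \bb=(\bU,\,-DK+\bE+\bU\times\cB),
\qquad \bj=\int g\,\bU\,d\xi,\label{phiv}\\
\partial_t\cB=-D\times\bE,\qquad
\partial_t(\bE+\bk\times\bB)=D\times\bB-\bj .\label{phim}
\end{gather}
The vector field $\bb$ is divergence free, and $dt/d\varphi=1+\bk\cdot\bU$.

Let $\cK^\ep(X,\xi,\theta)$ be $2\pi$-periodic in $\theta$ and converge in
$C^\infty$ to $\cK$, for $(X,\xi)$ in a bounded open set $\mathcal U$. Assume
that $(1+\bk\cdot\nabla_\xi\cK,\nabla_\xi\cK)$ is future timelike. Put
$K^\ep=\cK^\ep(X,\xi,\varphi/\ep)$ and $\bar K=\langle\cK\rangle$, the mean
over $\theta$. This averaging moves $\fp$ only along $d\varphi$, so it does
not depend on the frame.

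\begin{thm}\label{avg}
Let $(\bar g,\bar F)$ be a smooth solution for $\bar K$ on $[0,T]$ whose
orbits from $\Omega$ lie in $\mathcal U$. Assume that $K^\ep=\bar K$ near
their initial points. Assume also that $K^\ep\to\bar K$ in $C^\infty_{\rm
loc}$ over an open set $O$ of spacetime that contains their final positions
and, if $|\bk|=1$, is invariant under translation along $(1,\bk)$. Then for
small $\ep$ the solution for $K^\ep$ with the same data is smooth on $[0,T]$.
As $\ep\to0$, its field converges to $\bar F$ in $C^\infty_{\rm loc}(O)$ and
its final map converges to that of the averaged solution in $C^\infty(\Omega)$.
\end{thm}

\pf We add to $g$ passive components which initially equal the coordinate
functions near $\Omega$. Convergence of $g$ then gives convergence of the
inverse maps.

Let $\partial_\ep$ denote any of $\ep\partial_t$, $D$, $\nabla_\xi$. Since
$D\varphi=0$, all $\partial_\ep$ derivatives of $K^\ep$ are bounded. For
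$s\ge10$, let $\|\cdot\|_{s,\tau}$ be the $L^2$ norm of the $\partial_\ep$
derivatives of order at most $s$ on $0\le t\le\tau$. Let $|\cdot|_s$ be the
same norm on a slice $\varphi={\rm const}$ of this region. For $\bar F$ these
norms are taken near the orbits. The two solutions agree on a fixed initial
interval, so $\tau$ is bounded below and the Sobolev constants of the slices
are uniform.

{\it The oscillating field.} Let $F'$ solve the Maxwell evolution equations
with zero data and current $\int\bar g(\bU^\ep-\bar\bU)\,d\xi$. By the energy
estimate $F'$ is bounded in every norm $\|\cdot\|_{s,T}$, and it tends weakly
to zero. By (\ref{phim}), $\cB'$ is bounded in $H^1$, so it tends strongly to
zero in $L^2$. Write $F=\bar F+F'+F''$ and $\bb=\bb'+\bb''$, where
$\bb''=(0,\bE''+\bU^\ep\times\cB'')$. The only product of two oscillating
factors in $\bb'$ is $\bU^\ep\times\cB'$. Hence $\bb'-\bar\bb$ tends weakly to
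zero.

Choose a cutoff $\chi$, supported in $\mathcal U$ and equal to one near
${\rm supp}\,\bar g$, and put
\[
\Xi_0=\int_0^t(\bb'-\bar\bb)\cdot\nabla\bar g\,dt',\qquad \Xi=\chi\,\Xi_0 .
\]
The function $\Xi_0$ is bounded in $H^1$ and in every $\|\cdot\|_{s,T}$, and it
tends weakly to zero. By Rellich's theorem and interpolation, carried out on a
slightly longer time interval, $\|\Xi_0\|_{s,T}\to0$ for every $s$.

{\it The remainder.} The function $h=g-\bar g+\Xi$ satisfies
\[
(\partial_t+\bb\cdot\nabla)h=-\bb''\cdot\nabla\bar g
+(\partial_t\chi)\Xi_0+\bb\cdot\nabla\Xi .
\]
Suppose that up to time $\tau$ we have $\|F''\|_{s,\tau}\le1$ and the orbits
remain in a fixed compact subset of $\mathcal U$. Apply the energy estimate on
the slices. The flux through $t=\tau$ has the favorable sign because
$dt/d\varphi>0$. In each commutator term one factor has at most $(s+1)/2$
derivatives and is bounded by Sobolev's inequality. Thus
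\[
\frac{d}{d\varphi}|h|_s\le C(1+|F|_s)\big(|h|_s+|\Xi_0|_{s+1}\big)+C|F''|_s .
\]
Since $|F|_s$ is bounded in $L^2(d\varphi)$, it follows that
$\sup_\varphi|h|_s\le C\|F''\|_{s,\tau}+o(1)$. The current of $F''$ is
$\int(g-\bar g)\bU^\ep d\xi$. The energy estimate for Maxwell's equations, in
the time $t$, therefore gives
\[
\|F''\|_{s,\tau}^2\le C\int_0^\tau\|g-\bar g\|_{s,t}^2\,dt
\le C\int_0^\tau\|F''\|_{s,t}^2\,dt+o(1).
\]
By Gronwall's inequality, $\|F''\|_{s,\tau}=o(1)$.

The Lipschitz constant of $\bb$ on the slices is bounded in $L^1(d\varphi)$.
The integrals of $\bb-\bar\bb$ along the averaged orbits tend uniformly to
zero, by weak convergence and the tangential bounds. So the orbits converge
uniformly, and both suppositions are improved. For fixed $\ep$ our norms
dominate the usual Sobolev norms, so the solution continues to time $T$.

{\it Regularity over $O$.} Let $\mathcal X_i$ be the class of families whose
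derivatives of order at most $i$ in $\partial_t$, and of any order in
$\nabla$, are bounded in $L^2_{\rm loc}$ over $O$. We know that
$F\in\mathcal X_0$ and that the $\nabla$ derivatives of $g$ are uniformly
bounded. For $i\ge1$ the class $\mathcal X_i$ is an algebra. If
$F\in\mathcal X_i$, then (\ref{phiv}) puts $g$, $\rho$ and $\bj$ in
$\mathcal X_{i+1}$.

When $|\bk|>1$, the equations (\ref{phim}) can be solved for $\partial_tF$, so
$F\in\mathcal X_{i+1}$. When $|\bk|=1$, the wave operator is
$\Box=2(\bk\cdot D)\partial_t-D^2$, and $\Box F$ consists of first derivatives
of $\rho$ and $\bj$. Now $\bk\cdot D$ is the derivative along $(1,\bk)$.
Integrating along these lines from $t=0$ again gives $F\in\mathcal X_{i+1}$.
So $g$ and $F$ are bounded in $C^\infty_{\rm loc}$ over $O$, and their weak
convergence is convergence in $C^\infty_{\rm loc}$. \qed

\section{Effective masses produced by radiation}\label{sec-mass}

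Fix $T$. We consider solutions on $[0,T]$ that have the initial data required
in {\bf ii} and whose orbits from $\Omega$ end over the interior of $\Ball$.
The {\bfi outcome} of such a solution is the pair consisting of its final map
on $\Omega$ and its final field on $\Ball$. For a shell (\ref{shell}) we use
the momentum $\fp-\sa$ and the field $F+d\sa$. An outcome is {\bfi attainable}
if it is a $C^\infty$ limit of outcomes of solutions of (\ref{mv}).

A {\bfi ridge} is a function $\Gamma(\kappa\cdot X)$ whose support misses
$\{0,T\}\times\Ball$, where $0\le\Gamma\in C_c^\infty(\R)$ and $\kappa\ne0$ is
a null or spacelike covector.

\begin{prop}\label{ridges}
If $\mu-1$ is a finite sum of ridges, then the outcome of every smooth
solution with shell $\langle\fp,\fp\rangle=-\mu$ is attainable.
\end{prop}

\pf By continuous dependence we may assume that each $\Gamma$ is the square of
some $\alpha\in C_c^\infty$. We replace the ridges one at a time by vacuum
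potentials vanishing near $\{0\}\times\Ball$. Each new frequency is chosen
after the previous ones.

If $\kappa$ is null, use the plane wave
$\sqrt2\,\alpha(\kappa\cdot X)\cos(\kappa\cdot X/\ep)\,e$, where $e$ is a
constant unit spacelike covector orthogonal to $\kappa$. If $\kappa$ is
spacelike, choose a frame in which the ridge is $\alpha(x_3)^2$, and use
\[
\sa^\ep=\sqrt2\,{\rm Re}\big(\alpha^\ep(t,x_3)e^{i(t-x_1)/\ep}\big)\,dx_2,
\qquad
\alpha^\ep=\exp\Big(it\big(\sqrt{\ep^{-2}-\partial_3^2}-\ep^{-1}\big)\Big)\alpha .
\]
This is an exact vacuum potential. The Taylor coefficients of $\alpha^\ep$ in
$\ep$ are differential operators applied to $\alpha$. Hence
$\alpha^\ep\to\alpha$ in $C^\infty_{\rm loc}$, and $\sa^\ep=O(\ep^\infty)$ off
the support of the ridge.

We make $\sa^\ep$ vanish near $\{0\}\times\Ball$ by subtracting a vacuum
potential of size $O(\ep^\infty)$. To construct it, write the initial electric
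and magnetic fields of $\sa^\ep$ near the ball as curls, cut off their vector
potentials, and solve Maxwell's equations. The remaining difference is a small
exact form near the ball, which we cut off as a gauge transformation.

In both cases the phase $\varphi$ is null, and the limiting profile is
$\sqrt2\,\alpha\cos\theta\,e$ with $e$ orthogonal to $d\varphi$. Equation
(\ref{shell}) is then linear in $K$, and the coefficient of $K$ does not
depend on $\theta$. Averaging therefore removes the wave and adds $\alpha^2$
to $\mu$. Theorem \ref{avg} applies with $O$ the complement of the support of
the ridge, which is invariant along the rays of the wave. \qed

The next result allows a mass that oscillates with an arbitrary envelope. For
a function of $(\bx,\theta)$, let $\|\cdot\|_{\rm W}$ be the total mass of its
Fourier transform. This norm is invariant under affine changes of $\bx$. On
functions supported in a unit box it is bounded by a multiple of the $C^3$
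norm.

\begin{prop}\label{lattice}
Let $|\bk|>1$ and $\bar\mu=1+\Gamma_1(\varphi)+\Gamma_2(\kappa\cdot X)$, where
both terms are ridges. Let
$\tilde\mu=\beta_0(\varphi)\cos\theta+\tilde\mu_1(\varphi,\bx,\theta)$ be
smooth, with $\tilde\mu_1$ compactly supported and of mean zero in $\theta$.
Assume that $\tilde\mu$ vanishes for $\varphi$ outside a compact set on which
\begin{equation}\label{wiener}
|\beta_0(\varphi)|+\|\tilde\mu_1(\varphi,\cdot,\cdot)\|_{\rm W}<\Gamma_1(\varphi).
\end{equation}
Average the shells $\langle\fp,\fp\rangle=-\bar\mu-\tilde\mu$ over $\theta$,
on the branch where $\varphi$ increases along orbits. Then the outcome of
every smooth solution for the averaged shell is attainable.
\end{prop}

\pf Make $\tilde\mu_1$ periodic in $\bx$ with a very large period. This
changes nothing near the orbits. The sum of the moduli of the Fourier
coefficients is a Riemann sum for $\|\tilde\mu_1\|_{\rm W}$. By continuous
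dependence we may truncate the series, and so assume that
\[
\tilde\mu=\sum_{i=1}^N{\rm Re}\big(c_i(\varphi)e^{\sqrt{-1}(n_i\theta+\omega_i\cdot\bx)}\big),
\qquad n_i\ge1,
\]
with $\sum|c_i|<\Gamma_1$ on a compact set containing the supports of the
$c_i$. Choose smooth $\Gamma^i\ge|c_i|$, supported in $\{\Gamma_1>0\}$, with
$\sum\Gamma^i\le\Gamma_1$. Put $\varphi_i=\varphi+\ep\,\omega_i\cdot\bx/n_i$.
For small $\ep$ the covector $d\varphi_i$ is spacelike, so
\[
\Gamma^i(\varphi_i)+{\rm Re}\big(c_i(\varphi_i)e^{\sqrt{-1}\,n_i\varphi_i/\ep}\big)
\]
is a ridge. Add these ridges to $1+\Gamma_2+(\Gamma_1-\sum\Gamma^i)$. The sum
has the form $\mu^\ep(X,\varphi/\ep)$, where $\mu^\ep\to\bar\mu+\tilde\mu$ in
$C^\infty_{\rm loc}$. Apply Theorem \ref{avg}, with $O$ the complement of the
support of $\Gamma_1(\varphi)$, and then Proposition \ref{ridges}. \qed

It remains to solve the control problem for these averaged shells.

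\section{Weak coupling in a boosted frame}\label{sec-boost}

\paragraph{Scaled coordinates.}
Let $u=t^{\rm lab}-x_3^{\rm lab}-c_1$ and $w=t^{\rm lab}+x_3^{\rm lab}-c_2$,
where the original coordinates now carry the label ``lab''. For small
$\eta>0$ define new coordinates by
\begin{equation}\label{scale}
t-x_3=u/\eta^2,\qquad t+x_3=w,
\end{equation}
with $\bx_\perp=(x_1,x_2)$ unchanged. This is a boost followed by a dilation
of $(t,x_3)$. A point at rest in the laboratory has velocity
$V_\eta=-(1-\eta^2)/(1+\eta^2)$.

We transform $\fp$ and the potential $\cA=\bA\cdot d\bx-\Phi\,dt$ as
one-forms, and we multiply squared masses by $\eta^2$. In the Lorenz gauge the
shell and the field equations become
\begin{equation}\label{scaled}
\begin{gathered}
H^2=\mu+\eta^2|\bp_\perp|^2+p_3^2,\\
\eta^{-2}(\partial_t^2-\partial_3^2-\eta^2\Delta_\perp)(\Phi,\bA_\perp,A_3)
=J:=(\rho,\eta^{-2}\bj_\perp,j_3).
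\end{gathered}
\end{equation}
The true particles have $\mu=\eta^2$. The operator on the left is the wave
operator $\Box$, and $\Box^{-1}$ will denote its retarded inverse. For a ball
$B$ we write
$\|\cA\|_{s+1}=\|\cA\|_{H^{s+1}(B)}+\|\partial_t\cA\|_{H^s(B)}$. Other norms
$\|\cdot\|_s$ are now ordinary $H^s$ norms at fixed $t$.

\begin{lem}\label{huygens}
If $J$ is supported in $t\ge t_0$, then for $\eta\le1/2$
\begin{equation}\label{wave}
\|\Box^{-1}J(t)\|_{s+1}\le C\eta\int_{I(t)}\|J(t')\|_s\,dt',
\end{equation}
with $I(t)=[t_0,t]$. If $J$ is supported within a fixed distance of the line
$\bx=0$, or of the line $\bx=V_\eta t\,{\bf e}_3$, then $I(t)$ may be reduced
to an interval of length $C/\eta$. These constants do not depend on $\eta$. If
$\eta$ is fixed, and both $B$ and the support follow a worldline parallel to
the $x_3$ axis with speed at most $|V_\eta|$, one may take $I(t)=[t-C,t]$.
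\end{lem}

\pf The energy estimate bounds the derivatives $\partial_t$, $\partial_3$ and
$\eta\nabla_\perp$ of the solution by $\eta^2\int\|J\|_s$. Sobolev's
inequality bounds the $L^2(B)$ norm by the gradient. By Huygens' principle,
only source points with
$(t-t')^2=(x_3-x_3')^2+\eta^{-2}|\bx_\perp-\bx_\perp'|^2$ contribute. In each
case this confines $t'$ to an interval of the stated length. \qed

We record the limit $\eta\to0$ of a solution that is smooth near the plane
$u=0$. The slice $t=t_0$ tends to this plane. The quantity $H-p_3$ is
unchanged by the scaling, while $H+p_3$ is multiplied by $\eta^2$. In the
limit the particles are therefore massless and move to the left, with $H-p_3$
in a compact subset of $(0,\infty)$. A smooth potential tends to
\begin{equation}\label{limitA}
A_w(w,\bx_\perp)\,dw+\bA_\perp(w,\bx_\perp)\cdot d\bx_\perp .
\end{equation}
This is closed on each plane $\bx_\perp={\rm const}$, so it exerts no force in
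the $x_3$ direction.

\paragraph{Overtaking the plasma.}
We first arrange that a plane light front crosses every orbit.

\begin{lem}\label{sweep}
The initial fields can be changed outside a neighborhood of $\Ball$ so that,
for some $c_1>R$, the solution of (\ref{mv}) is smooth up to and slightly
beyond the plane $t^{\rm lab}-x_3^{\rm lab}=c_1$, and every orbit from
$\Omega$ crosses this plane.
\end{lem}

\pf By reflection in $x_3$ it suffices to treat a plane
$t^{\rm lab}+x_3^{\rm lab}={\rm const}$. By (H) there are $c>R$ and $d>0$ such
that the solution is smooth for $0\le t^{\rm lab}\le c+3d$. Cut off its
current in $t^{\rm lab}\ge c+2d$, and call the result $J^0$. Let $\cA^0$ solve
$\Box\cA^0=J^0$ with the Cauchy data of a Lorenz potential of the solution.
Use (\ref{scale}) with $c_1=c_2=c$, and add the plane wave
$\eta^{-1}\alpha(t-x_3)\,dx_1$ with $\alpha\in C_c^\infty(0,1)$.

At $t_0=-c-1$ the wave has not reached the plasma. On this slice multiply the
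distribution by a function of $w$ that equals one for $w\le d$ and zero for
$w\ge2d$. Solve the Vlasov equation for $t\ge t_0$ with the plane wave and the
potential $\cA=\cA^0+\Box^{-1}((J-J^0)1_{t\ge t_0})$. By causality this is a
true solution in the region $w\le d$. In the canonical momentum $\bP$ the
Hamiltonian is
\[
\big(\eta^2+|\eta(\bP_\perp-\bA_\perp)-\alpha{\bf e}_1|^2+(P_3-A_3)^2\big)^{1/2}+\Phi .
\]
Here $\rho$, $j_3$ and $\eta J_\perp$ are of order one. By (\ref{wave}), the
contribution of $\cA-\cA^0$ to $(\Phi,\eta\bA_\perp,A_3)$ is $O(\eta)$ in
$H^{s+1}$ as long as the distribution is bounded in $H^s$.

So on any bounded interval of $t$ the solution exists for small $\eta$, and
the motion in $x_3$ converges to that for $H=(\alpha^2+p_3^2)^{1/2}$. In this
limit $H-p_3$ is constant and $dw/d(t-x_3)=\alpha^2/(H-p_3)^2$. If
$\int\alpha^2$ is large enough, all these orbits pass $w=2d$ in bounded time.
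For small $\eta$, every orbit from $\Omega$ therefore leaves the region
$w\le d$, and the remaining equations there are linear. \qed

\paragraph{The incoming potential.}
From now on we use the solution and the constant $c_1$ of Lemma \ref{sweep}.
Choose $c_2$ so that $w<0$ on the initial ball and on the orbits up to $u=0$.
Extend the current smoothly to the past as a conserved current that is static
for $t^{\rm lab}\le-1$. Cut it off just beyond $u=0$, and call the result
$J^0$.

Only a compact part of the initial fields affects these orbits. We may thus
assume that the initial fields equal those of $\Box^{-1}J^0$ outside a large
ball. The potential is then $\cA^0=\cA_{\rm in}+\Box^{-1}J^0$, where
$\cA_{\rm in}$ is a vacuum potential in the Lorenz gauge with compactly
supported data. All derivatives of $\cA^0$ and $J^0$ are bounded, and this
remains so in the scaled coordinates, uniformly in $\eta$. We shall alter the
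shell only for $t>t_0$. The altered solution has
\begin{equation}\label{pot}
\cA=\cA_{\rm in}+\Box^{-1}J=\cA^0+\Box^{-1}\big((J-J^0)1_{t\ge t_0}\big).
\end{equation}

\section{Capturing the plasma}\label{sec-capture}

\paragraph{A family of profiles.}
Let $1<\sigma<3/2$ and $\varphi=t-\sigma x_3$. This is a positive multiple of
a laboratory phase with $|\bk|>1$, up to an additive constant. In this
paragraph $\bp$ stands for $(\eta\bp_\perp,p_3)$. For a positive profile
$n(\theta)$, the average of the shells $H^2=n+|\bp|^2$ is given by
\begin{equation}\label{Kn}
K_n(\xi)=-\frac{\sigma\xi_3+\langle q\rangle}{\sigma^2-1},\qquad
q=\sqrt{\xi_3^2-(\sigma^2-1)(n+|\xi_\perp|^2)},
\end{equation}
on the set where $\xi_3<0$ and $q>0$ for all $\theta$. Write this shell as
$H=h_n(\bp)$. Since $q$ is strictly concave in $\xi$, the Hessian of $h_n$ is
positive definite. The profile $m^2n$ gives $H=m\,h_n(\bp/m)$.

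Take $n=1+\beta\cos\theta$ with $\beta>0$ small. On the axis $\xi_\perp=0$,
\[
\frac{dx_3}{d\varphi}=\frac{|\xi_3|\langle q^{-1}\rangle-\sigma}{\sigma^2-1}.
\]
This is increasing in $\xi_3$, vanishes near $\xi_3=-\sigma$, and tends to
$-1/(1+\sigma)$ as $\xi_3\to-\infty$. So each velocity $V\in(-1,0]$ occurs at
exactly one point $(H,p_3)=(e_*(V),p_*(V))$ of the axis.

\begin{lem}\label{profiles}
There is a smooth family $n(\theta;y,V)$, defined for $V\in(-1,0]$ and
$y=(y_0,y_1,y_2)$ near zero, such that $n(\theta;0,V)=1+\beta\cos\theta$ and
$\langle n\rangle=1+y_0$, and such that at $\bp=(p_*(V)+y_2){\bf e}_3$
\[
h_n=e_*(V)+y_1,\qquad \nabla h_n=V{\bf e}_3 .
\]
\end{lem}

\pf The conditions fix $\xi_3$ and prescribe $\langle n\rangle$,
$\langle q\rangle$ and $\langle q^{-1}\rangle$. The variations of these three
means are nonzero multiples of the pairings of $\delta n$ with $1$, $q^{-1}$
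and $q^{-3}$. These functions are linearly independent because $q$ is not
constant. Apply the implicit function theorem with $\delta n$ in their span.
\qed

\paragraph{The controlled shell.}
Fix a smooth increasing function $G_*(r)$ equal to $r$ for $r\le3$ and to $r^4$
for large $r$. Let $C_*$ satisfy $G_*(2r)\le C_*G_*(r)$ for $r>0$. For large
$L$ put $G(r)=LG_*(r/L)$ for $r\ge1$. Continue $G$ smoothly, independently of
$L$, so that $G'>0$ for $r>0$ and $G=0$ for $r\le0$. Define $\nu$ by
\begin{equation}\label{nu}
\frac{\nu-\sigma}{\sqrt{1-\nu^2}}=\xi_*:=p_*(0)-\sigma e_*(0);
\end{equation}
then $\nu\to0$ as $\beta\to0$. With $\lambda=(1+\nu)/(1+\sigma)$, the mean
squared mass is
\begin{equation}\label{mubar}
\bar\mu=\eta^2+\lambda G(\varphi)+(1-\lambda)G(w).
\end{equation}
Where $\varphi$ and $w$ lie in $[1,3L]$, it equals $\eta^2+t-\nu x_3$. Take
$t_0$ so negative that $\varphi<0$ on the orbits at $t=t_0$. For small $\eta$
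we also have $\varphi<0$ on the initial ball, and $\varphi$ increases along
the orbits before $t_0$.

We use a reference worldline $x_3=Z(t)$ with velocity $V=\dot Z$. Up to a late
time $t_2$ it is the line $Z=\nu L/(1-\sigma\nu)$. After that,
$V=V_\eta\chi(t/t_2)$, where $\chi$ increases from $0$ to $1$ on $[1,2]$. Thus
the worldline ends at rest in the laboratory. Put
\[
\zeta=x_3-Z(t),\qquad m(t)^2=\bar\mu(t,Z(t)),\qquad
S=mp_*\zeta+\int^t m\,(p_*V-e_*)\,dt .
\]

Let $\chi_0(\varphi)$ rise from $0$ to $1$ on $[L,L+1]$, and let $\chi_1(t)$
do so on $[t_1,t_1+1]$. The controlled shell is the average of the shells with
squared mass $\bar\mu+\tilde\mu$, where
\begin{equation}\label{feedback}
\begin{gathered}
\tilde\mu=\chi_0(\varphi)\big(m^2n(\theta;y,V)-\bar\mu\big),\\
y_0=\frac{\bar\mu}{m^2}-1,\qquad
y_1=-\frac1m\Big(\zeta\frac{d(mp_*)}{dt}+\chi_1\Phi-\frac Wm\Big),\qquad
y_2=-\frac{\chi_1A_3}{m}.
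\end{gathered}
\end{equation}
The function $W(t,\bx)$ is zero in this section. Although (\ref{feedback}) is
a feedback law, $\tilde\mu$ is a definite function of $(X,\theta)$ once the
solution is known. Its mean is zero.

Where $\chi_0=1$, use the canonical coordinates $(\bx_\perp,\zeta,\bP)$ with
$\bP=\bp+\bA-\nabla S$. The Hamiltonian is then $H+\Phi+\partial_tS-VP_3$.
Taylor's formula at the point given by Lemma \ref{profiles} turns it into
\begin{equation}\label{frozen}
\begin{gathered}
\cH=(1-\chi_1)(\Phi-VA_3)+\frac1m\Big(W+Q(\Pi/m,y,V)[\Pi,\Pi]\Big),\\
\Pi=\big(\eta(\bP_\perp-\bA_\perp),\,P_3-(1-\chi_1)A_3\big).
\end{gathered}
\end{equation}
Here $Q$ is a smooth quadratic form and $Q(0,0,V)$ is positive definite. When
$\chi_1=1$, the Coulomb potential has disappeared from the leading order, and
the whole Hamiltonian is of order $1/m$. We write $g$ for the distribution in
these coordinates.

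\begin{prop}\label{capture}
The parameters $\sigma,\beta,L,t_1,\eta,t_2$ can be chosen so that the system
with this shell and the potential (\ref{pot}) has a smooth solution for all
later times, with the following properties.
\begin{enumerate}
\item[{\bf a}] The distribution $g$, and $\cA$ near the orbits, are bounded in
every $H^s$. As $t\to\infty$, the positions $(\bx_\perp,\zeta,\bP)$ converge
in $C^\infty(\Omega)$ to a map $\mathcal C^+$, and $J$ converges to a current
that is static in the laboratory.
\item[{\bf b}] In the coordinates $(\bx,\bp+\bA_0)$ on $\Omega$, the map
$\mathcal C^+$ is the restriction of a Hamiltonian diffeomorphism of $\R^6$.
\item[{\bf c}] The function $\tilde\mu$ extends from a neighborhood of the
orbits so that the left side of (\ref{wiener}) is at most
$\frac34\lambda G(\varphi)$.
\end{enumerate}
\end{prop}

\pf Steps 1 to 3 concern the limit $\eta=0$. There $\bx_\perp$ is constant,
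$\cA$ is the given bounded potential (\ref{limitA}), and $V=0$.

{\it Step 1: cooling.} Suppose first that $\sigma=1$, $\nu=0$ and $G(r)=r$ for
all $r\ge1$. Put $p_\pm=H\pm p_3$. In a suitable parameter along the orbit,
\[
\varphi'=p_-,\qquad w'=p_+,\qquad p_+'=\tfrac12G'(\varphi),\qquad
p_-'=\tfrac12G'(w).
\]
These equations have global solutions, and $p_\pm$ are nondecreasing. Since
$p_->0$ initially, $\varphi\to\infty$. Then $p_+$ becomes positive and
$w\to\infty$. So after a bounded time all orbits lie in $\{\varphi>2,w>2\}$,
and until then $\dot x_3\le v_0<1$. This persists for $\sigma$ near $1$ and
$\nu$ near $0$. Fix $\sigma$ with $v_0<1/\sigma$. Then fix
$\beta\le1/(6(2+C_*))$ so small that $\nu$ is small enough and
$\lambda\ge1/3$.

From then on, until $\varphi=L$, we have $\bar\mu=t-\nu x_3$. The momentum in
the frame moving with velocity $\nu$ is conserved, so $\dot x_3$ tends
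monotonically to $\nu$. In particular $\varphi$ and $w$ keep increasing.
Uniformly in $L$, and using (\ref{nu}),
\[
x_3-\nu t=O(t^{1/2}),\qquad \xi_3=\xi_*\sqrt{\bar\mu}+O(1).
\]

{\it Step 2: freezing.} At $\varphi=L$ we therefore have $\zeta=O(L^{1/2})$,
$m\sim L^{1/2}$, $y=O(L^{-1/2})$ and $\xi_3=m\xi_*+O(1)$. On the slab
$L\le\varphi\le L+1$ we have $dx_3/d\varphi=O(1)$. We also have
$d\xi_3/d\varphi=O(m/L)$ there, because $D$ annihilates $\chi_0(\varphi)$. So
the same estimates hold at $\varphi=L+1$, which means that
$\Pi_3=p_3-mp_*=O(1)$.

While $\chi_1=0$, the pair $(\zeta,\Pi_3)$ moves with the Hamiltonian
$Q\,\Pi_3^2/m$. Since $\partial_\zeta y=O(1/t)$,
\[
|\dot\zeta|\le\frac{C|\Pi_3|}{m},\quad |\dot\Pi_3|\le\frac{C\,\Pi_3^2}{mt},
\quad\mbox{where}\quad
\int_{L/2}^\infty\frac{dt}{m}=O(L^{1/2}),\quad
\int_{L/2}^\infty\frac{dt}{mt}=O(L^{-1/2}).
\]
For large $L$ it follows that $\Pi_3=O(1)$, $\zeta=O(L^{1/2})$ and
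$y=O(L^{-1/2})$ for all later times. Fix such an $L$.

{\it Step 3: turning on the feedback.} Since $\cA$ is bounded, $P_3$ is
bounded up to time $t_1+1$, independently of $t_1$. After that time $\cH$ and
all its derivatives are $O(1/m)$ on bounded sets, and $m\ge ct^2$. If $t_1$ is
large, $\cA/m$ is small and $\zeta$ moves by less than one after time $t_1$.
The flow then converges in $C^\infty$ as $t\to\infty$. Fix such a $t_1$. The
distribution and the current $J$ of this limiting solution are bounded in
$H^{10}$ for all time, say by $N$.

{\it Step 4: the self-field.} Now let $\eta>0$, still with $V=0$. The shell
depends smoothly on $\eta^2|\bp_\perp|^2$, so $J$ is a smooth function of
$\eta$. By (\ref{wave}) and (\ref{pot}), on any interval $[t_0,T_1]$ the
potential differs from $\cA^0$ by $O(\eta)$ in $H^{s+1}$ while the
distribution is bounded in $H^s$. Hence the solution exists on this interval
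for small $\eta$ and converges to the limiting solution.

For $t\ge t_1+1$, formula (\ref{frozen}) and the usual product estimates give
\begin{equation}\label{tame}
\begin{aligned}
\frac{d}{dt}\|g\|_s&\le\frac Cm\big(1+\|g\|_s+\|\cA\|_{s+1}\big),\\
\Big\|J-(1,0,V)\int g\,d\bP\Big\|_s&\le\frac Cm\big(1+\|g\|_s+\|\cA\|_s\big),
\end{aligned}
\end{equation}
and the orbits move with speed at most $C/m$. For $s\ge10$ the constant
depends on $s$, on the size of the region containing the orbits, and on
$\|g\|_{10}$ and $\|\cA\|_{11}$. It does not depend on $\eta$. Lemma
\ref{huygens}, applied to $J$ and to $J^0$, gives
\begin{equation}\label{Abound}
\|\cA(t)\|_{s+1}\le C+C\eta\int_{I(t)}\|J\|_s\,dt',\qquad |I(t)|\le C/\eta .
\end{equation}

Suppose that the solution is within distance one of the limiting solution up
to time $T_1$. Suppose that afterwards $\|g\|_{10}\le N+2$ and
$\|\cA\|_{11}\le N'$, and that the orbits have moved by at most one. Then
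(\ref{tame}) and (\ref{Abound}) give
\[
\|\cA\|_{11}\le C(N)+\frac{C(N,N')}{m(T_1)} .
\]
They also bound the growth of $\|g\|_{10}$ and the displacement of the orbits
by $C(N,N')\int_{T_1}^\infty dt/m$. Take $N'=2C(N)$, then $T_1$ large, then
$\eta$ small. The suppositions are improved, so the solution is global. For
higher $s$ the inequalities are linear, and $1/m$ is integrable, so Gronwall's
inequality bounds all norms.

{\it Step 5: returning to the laboratory frame.} Keep $\eta$ fixed, and let
$V$ change after time $t_2$. Near the worldline we still have $\varphi\ge ct$
and $m\ge ct^2$. The terms of $y$ that do not involve $\cA$ are $O(1/t)$.
Lemma \ref{huygens} holds with $I(t)=[t-C,t]$, and $\cA_{\rm in}$ vanishes
near the orbits at late times. All constants now depend on $\eta$, but not on
$t_2$. The argument of Step 4, started at a large time $t_2$, shows that the
solution remains global and bounded. Since $1/m$ is integrable, this proves
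{\bf a}.

{\it Step 6: the remaining assertions.} Interpolate linearly between the time
functions $t^{\rm lab}$ and $t-t_0$. The orbits cross each intermediate plane
transversally, and by (\ref{kelvin}) the resulting maps form an isotopy of
exact symplectic embeddings. Follow it by the Hamiltonian flow for $t\ge t_0$,
whose Hamiltonian is integrable in time. The changes of gauge and of canonical
coordinates are shears and translations. Cutting off the Hamiltonians outside
a neighborhood of the orbits gives {\bf b}.

For {\bf c}, let $t_c$ be the time at which the worldline meets the plane
$\varphi=c\ge L$. On this plane the orbits lie in a box of length $O(L^{1/2})$
and bounded width, where
\[
\tilde\mu=\chi_0(c)\,m(t_c)^2\,(\beta\cos\theta+r),\qquad\langle r\rangle=0 .
\]
Rescale the box to unit size. The $C^3$ norm of $r$ is then controlled by
those of $y$ and of $m/m(t_c)-1$. Time derivatives of $\cA$ are bounded by the
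field equations. So this norm is as small as we wish if $L$, $t_1$, $T_1$ and
$t_2$ were taken large enough at their respective steps. Cut off $r$ outside
the box, using a partition of unity in $c$. On the worldline $w\le2\varphi$,
so $m(t_c)^2\le3(2+C_*)\lambda G(c)$. The choice of $\beta$ now gives {\bf c}.
\qed

\paragraph{Stability of the captured plasma.}
Fix the parameters, and consider two nearby solutions for the same shell law
in the region $\chi_1=1$. Their incoming potentials may differ. Subtracting
the equations gives
\begin{equation}\label{diff}
\begin{aligned}
\frac d{dt}\|\delta g\|_s&\le\frac Cm\big(\|\delta g\|_s+\|\delta\cA\|_{s+1}\big),\\
\|\delta\cA(t)\|_{s+1}&\le\|\delta\cA_{\rm in}(t)\|_{s+1}
+C\int_{t-C}^t\Big(\|\delta g\|_s+\frac{\|\delta\cA\|_s}{m}\Big)dt' .
\end{aligned}
\end{equation}
The constant involves the $H^{s+1}$ norm of only one of the two distributions.
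Because $1/m$ is integrable, Gronwall's inequality gives stability with a
constant independent of the length of the time interval. The Hamiltonians are
then close in $L^1(dt;H^{s+1})$, so the flows are close in $C^{s-4}$.

\section{Proof of the main theorem}\label{sec-proof}

\paragraph{Necessity.}
Assume {\bf ii} or {\bf iii}. In the radial gauge on $\Ball$, convergence of
$\bB(T)$ to $\bB_1$ gives uniform convergence of the vector potentials. The
maps converge in $C^1$, so (\ref{kelvin}) passes to the limit and gives
{\bf i}.

\paragraph{The release.}
Assume {\bf i}. The equations are invariant under the reflection
\[
f(X,\bp)\mapsto f(-X,\bp),\qquad (\bE,\bB)(X)\mapsto-(\bE,\bB)(-X).
\]
Apply Lemma \ref{sweep} and Proposition \ref{capture} to the reflected target
state, with the reflection of $\psi(\Omega)$ as the set of labels. Convexity
was not used in those results. We can take the same $\sigma$, $\beta$ and
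$\eta$ for both states.

Reflect back, placing the target at laboratory time $T$. We obtain a {\bfi
release} solution. It is frozen in the remote past, and at time $T$ it has the
distribution $f_1$ and the fields $(\bE_1,\bB_1)$ on $\Ball$. Its reference
worldline starts at rest in the laboratory. Its coordinate $\zeta$ therefore
differs from that of the capture by a constant independent of $T$. Let
$\mathcal C^-$ send each point of $\psi(\Omega)$ to its limit in the remote
past, expressed in the coordinates $(\bx_\perp,\zeta,\bP)$ of the capture.

If $J^-$ is the current of the release, its potential is
\[
\cA_{\rm out}+\Box_{\rm adv}^{-1}J^-=\cA_{\rm in}'+\Box^{-1}J^-,\qquad
\cA_{\rm in}':=\cA_{\rm out}+(\Box_{\rm adv}^{-1}-\Box^{-1})J^- ,
\]
where $\cA_{\rm out}$ is a vacuum potential with compactly supported data. The
current $J^-$ becomes static in the remote past. By Huygens' principle, the
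vacuum potential $\cA_{\rm in}'$ therefore tends to zero with all derivatives
on bounded spatial sets as $t^{\rm lab}-T\to-\infty$.

\paragraph{The connecting map.}
By {\bf i} and Stokes' theorem, $\psi$ becomes in canonical coordinates a
symplectic embedding $\Psi$ of a convex body. After translations, the origin
is an interior point fixed by $\Psi$. The maps $\Psi(rz)/r$, $0\le r<1$, form
a symplectic isotopy that starts at a linear map and converges to $\Psi$. So
$\Psi$ is a $C^\infty$ limit of restrictions of Hamiltonian diffeomorphisms.
By Proposition \ref{capture}{\bf b}, the same is true of
$\mathcal C^-\circ\psi\circ(\mathcal C^+)^{-1}$.

Let $Q_0(\bP)$ be the positive definite form obtained by evaluating
$Q(0,0,V_\eta)$ on $(\eta\bP_\perp,P_3)$. Consider the time $r_1$ maps of the
Hamiltonians $Q_0(\bP)+W(r,\bx)$, where $r_1>0$ and
$W\in C_c^\infty((0,r_1)\times\R^3)$. Here $\bx$ stands for
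$(\bx_\perp,\zeta)$.

We claim that these maps approximate every Hamiltonian diffeomorphism in
$C^\infty$ on compact sets. The argument follows Kazandjian, Pozzoli and
Sigalotti [2025]. After a linear canonical change, $Q_0=|\bP|^2/2$. The
closure of our maps is a semigroup. Short strong potentials give the shears
$\bP\mapsto\bP-\nabla W(\bx)$. The potential $|\bx|^2/2$ gives a quarter turn,
whose cube is its inverse. Conjugation then gives the shears
$\bx\mapsto\bx+\nabla W(\bP)$. By the theorem of Turaev [2003] and Berger and
Turaev [2022], compositions of these two kinds of shears approximate every
Hamiltonian diffeomorphism of $\R^6$ in $C^\infty$ on compact sets. This
proves the claim.

Fix $s$ large compared with $\ell$, and let $\delta'>0$. Choose $r_1$ and $W$
so that the corresponding map $\Theta$ satisfies
\begin{equation}\label{match}
\|\Theta\circ\mathcal C^+-\mathcal C^-\circ\psi\|_{C^{s+1}(\Omega)}<\delta' .
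\end{equation}

\paragraph{Joining the two solutions.}
Let $\vartheta$ be smooth and concave, with $\vartheta(r)=r$ for $r\le1/2$ and
$\vartheta(r)=1$ for $r\ge3/2$. For large $M$, replace $G$ by
$M^2\vartheta(G/M^2)$ in both the capture and the release. The mass $m$ then
reaches the constant value $m_0=(M^2+\eta^2)^{1/2}$ at a time
$t_M=O(M^{1/2})$. Choose $T$ so that it starts to fall, following the release,
at time $t_M+m_0r_1$.

On this plateau $y_0=0$ and $\nabla S$ is constant, so the capture and release
forms of (\ref{feedback}) agree. We insert there the potential
$W((t-t_M)/m_0,\bx)$. In laboratory units, the resulting $\bar\mu$ is $1$ plus
two ridges, one in $\varphi$ and one in $w$.

We solve the system with $\cA=\cA_{\rm in}+\cA_{\rm in}'+\Box^{-1}J$. Near the
initial ball $\cA_{\rm in}'$ is $o(1)$ as $M\to\infty$. We subtract from it an
$o(1)$ vacuum potential with compactly supported data and the same field near
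that ball. The initial fields on $\Ball$ are then exactly $(\bE_0,\bB_0)$.
There are three stages.

{\it The mass rises.} Until the saturation begins, the shell law is that of
the capture, and the incoming potentials differ by $o(1)$. We use continuous
dependence on the compact first part of the orbits, and (\ref{diff})
afterwards. The solution stays within $o(1)$ of the capture solution. At the
end of this stage the particle map is $\mathcal C^++o(1)$.

{\it The mass is of order $M$.} This stage consists of the saturation, the
plateau, and the reversed saturation. The first and last parts take time
$O(M^{1/2})$, so they contribute $o(1)$ to $\int dt/m$. Suppose that $g$ stays
bounded in $H^s$ and the orbits stay in a fixed bounded region containing
those of $Q_0+W$. By Lemma \ref{huygens}, $\cA$ is bounded in $H^{s+1}$, and
so $y=o(1)$. By (\ref{tame}), $J_\perp=O(1/M)$. The incoming potentials are
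$o(1)$, and hence $\bA_\perp=o(1)$. Therefore
\[
\cH=\frac1m\big(Q_0(\bP)+W+o(1)\big)\quad\mbox{in }H^{s+1}.
\]
In the time $r=\int dt/m$ this is a small perturbation of a fixed Hamiltonian
on a bounded interval, which justifies the supposition. At the end of this
stage the particle map is $\Theta\circ\mathcal C^++o(1)$.

{\it The mass falls.} The shell law is now that of the release, and
$\cA_{\rm in}$ vanishes near the orbits. By (\ref{match}) and
$f_1\circ\psi=f_0$, the distribution is within $C\delta'+o(1)$ of that of the
release in $H^s$. This holds at the start of the stage and throughout the
preceding interval $[t-C,t]$. Apply (\ref{diff}), with the release as the
reference solution. Its constants depend neither on $M$ nor on $W$. Then use
continuous dependence on the compact last part of the orbits. The final map
and the final field on $\Ball$ differ from $\psi$ and $(\bE_1,\bB_1)$ by at
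most $C\delta'+o(1)$ in $C^\ell$.

Choose $\delta'$ small, which fixes $W$, and then choose $M$ large. We obtain
a smooth solution for an averaged shell that satisfies (\ref{goal}).

It remains to check (\ref{wiener}). In the first and third stages $y$ is close
to its value for the capture or the release, and in the second it is $o(1)$.
The doubling inequality for $G$ survives the saturation because $\vartheta$ is
concave. So the argument of Step 6 gives (\ref{wiener}). By Proposition
\ref{lattice} the outcome is attainable, and this proves {\bf ii}.

\paragraph{The antenna.}
The hypotheses remain true when $R$ is increased slightly. We may therefore
assume that the initial fields in {\bf ii} equal $(\bE_0,\bB_0)$ on a larger
ball. Their difference from $(\bE_0,\bB_0)$ is divergence free. By finite
propagation speed we may cut off its vector potentials far away without
changing the outcome.

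The difference then generates a vacuum field $d\sa$ with compact spatial
support. For some $\tau'<\tau$, we can choose $\sa$ with compact spatial
support and vanishing near $[0,\tau']\times\Ball$, and the plasma remains in
$\Ball$ up to time $\tau'$. Let $\chi(t)$ equal one near $t=0$ and zero for
$t\ge\tau'$. If $F$ is the field in {\bf ii}, then $F-d(\chi\sa)$ has initial
value $(\bE_0,\bB_0)$. It agrees with $F$ on the plasma and for $t\ge\tau'$.
It solves Maxwell's equations with an additional smooth conserved current,
supported where $d\chi\ne0$ and $\sa\ne0$. This proves {\bf iii}. \qed

\section{Conclusion}

For the relativistic Maxwell-Vlasov system, the closure of the set of particle
maps that an external antenna can produce is exactly the set allowed by the
Kelvin-Noether theorem. The restriction that Cendra, Holm, Hoyle and Marsden
[1998] derived from the Euler-Poincar\'e structure is thus complete. Neither
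the self-consistent field nor the vacuum character of the applied field adds
another one.

The result concerns approximate control and gives no bound on its cost. The
waiting time $T$, the strength and frequency of the radiation, and the size of
the antenna all depend on the required accuracy. The plasma also leaves the
ball $\Ball$ before it returns. We do not know whether an antenna of fixed
size suffices. The argument relies on the relativistic mass shift, and we make
no claim for Newtonian particles coupled to Maxwell's equations.

\subsection*{References}

\begin{description}

\item Agrachev, A.A. and A.V. Sarychev [2005]
Navier-Stokes equations: controllability by means of low modes forcing,
{\it J. Math. Fluid Mech.} {\bf 7}, 108--152.

\item Berger, P. and D. Turaev [2022]
Generators of groups of Hamiltonian maps, arXiv:2210.14710.

\item Cendra, H., D.D. Holm, M.J.W. Hoyle and J.E. Marsden [1998]
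The Maxwell-Vlasov equations in Euler-Poincar\'e form,
{\it J. Math. Phys.} {\bf 39}, 3138--3157.

\item Ciss\'e, A. and M. Boutayeb [2026]
Quadratic accessibility and sharp electromagnetic control costs for
collisionless Vlasov-Maxwell systems, arXiv:2612.49471.

\item Glass, O. and D. Han-Kwan [2015]
On the controllability of the relativistic Vlasov-Maxwell system,
{\it J. Math. Pures Appl.} {\bf 103}, 695--740.

\item Glass, O. and T. Horsin [2010]
Approximate Lagrangian controllability for the 2-D Euler equation. Application
to the control of the shape of vortex patches,
{\it J. Math. Pures Appl.} {\bf 93}, 61--90.

\item Glassey, R.T. and W.A. Strauss [1987]
Absence of shocks in an initially dilute collisionless plasma,
{\it Comm. Math. Phys.} {\bf 113}, 191--208.

\item Gu\`es, O. [1993]
D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques
quasilin\'eaires, {\it Asymptotic Anal.} {\bf 6}, 241--269.

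\item Huneau, C. and J. Luk [2018]
High-frequency backreaction for the Einstein equations under polarized $U(1)$
symmetry, {\it Duke Math. J.} {\bf 167}, 3315--3402.

\item Kazandjian, B., E. Pozzoli and M. Sigalotti [2025]
Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville
equations, arXiv:2509.24960.

\item Kibble, T.W.B. [1966]
Mutual refraction of electrons and photons,
{\it Phys. Rev.} {\bf 150}, 1060--1069.

\item Low, F.E. [1958]
A Lagrangian formulation of the Boltzmann-Vlasov equation for plasmas,
{\it Proc. Roy. Soc. Lond. A} {\bf 248}, 282--287.

\item Marsden, J.E. and A. Weinstein [1982]
The Hamiltonian structure of the Maxwell-Vlasov equations,
{\it Physica D} {\bf 4}, 394--406.

\item Morrison, P.J. [1980]
The Maxwell-Vlasov equations as a continuous Hamiltonian system,
{\it Phys. Lett. A} {\bf 80}, 383--386.

\item OpenAI [2026]
Global classical solutions of the three-dimensional relativistic
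Vlasov-Maxwell system, preprint, September 23, 2026, github.com/openai/math.

\item Similon, P.L., A.N. Kaufman and D.D. Holm [1986]
Oscillation center theory and ponderomotive stabilization of low-frequency
plasma modes, {\it Phys. Fluids} {\bf 29}, 1908--1922.

\item Squire, J., H. Qin, W.M. Tang and C. Chandre [2013]
The Hamiltonian structure and Euler-Poincar\'e formulation of the
Vlasov-Maxwell and gyrokinetic systems, {\it Phys. Plasmas} {\bf 20}, 022501.

\item Turaev, D. [2003]
Polynomial approximations of symplectic dynamics and richness of chaos in
non-hyperbolic area-preserving maps, {\it Nonlinearity} {\bf 16}, 123--135.

\item Updike, M., N. Bohlsen, H. Qin and N. Fisch [2025]
On minimizing phase space energies, arXiv:2503.07965.

\item Weber, J. [2018]
Optimal control of the two-dimensional Vlasov-Maxwell system, arXiv:1809.10016.

\item Weber, J. [2019]
Optimal control of a hot plasma, arXiv:1907.06403.

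\item Wollman, S. [1984]
An existence and uniqueness theorem for the Vlasov-Maxwell system,
{\it Comm. Pure Appl. Math.} {\bf 37}, 457--462.

\end{description}

\end{document}
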